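# Exact constraints on the scaling regimes of the Kuramoto–Sivashinsky equation from Galilean invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent functional renormalization group study of the one-dimensional Kuramoto–Sivashinsky (KS) equation found three scaling regimes, with dynamical exponents $z=1$, $2$ and $3/2$. It suggested that the infrared regime without noise is the Edwards–Wilkinson (EW) one. We examine these statements rigorously, for the full equation with negative viscosity. The initial height is random, with a Brownian component of arbitrarily small amplitude. All estimates are uniform in the noise strength $D$ and include $D=0$. We prove that the predicted $z=1$ and $z=2$ decay laws bound the two-time correlation function from above, up to logarithms. We then prove that any scaling regime with a bounded four-point susceptibility has $z\le3/2$. With no clustering assumption, we show that EW scaling with power-law corrections is impossible, and that the fast-growth tail of the height is far heavier than the EW one. Finally, we bound the duration of a Gaussian EW regime by an explicit time that does not involve $D$.

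## I. Introduction

The Kuramoto–Sivashinsky (KS) equation [1] governs an interface $h(x,t)$ with a band of linearly unstable modes:
$$
\partial_t h=\nu\,\partial_x^2h-\tau\,\partial_x^4h+\frac{\lambda}{2}(\partial_xh)^2+\xi,\qquad \nu<0<\tau,\quad\lambda\neq0 .\tag{1}
$$
Here $\xi$ is a Gaussian noise with covariance $2D\,\delta(x-x')\delta(t-t')$, and $D=0$ is the deterministic equation. Yakhot [2] argued that the large scales acquire a positive viscosity, which would place them in the Kardar–Parisi–Zhang (KPZ) class [3], with $z=3/2$. Simulations show a long Edwards–Wilkinson (EW) regime with $z=2$ [4], and KPZ statistics in much larger systems [5].

The most detailed picture is due to Gosteva, Wschebor and Canet [6] (see also [7]). Using truncations of the functional renormalization group (FRG), they find a flow to the KPZ fixed point for $D>0$. At large momentum they obtain
$$
\frac{C(p,t)}{C(p,0)}\simeq e^{-\mu_0p^2t^2}\ \ \text{(short times)},\qquad \frac{C(p,t)}{C(p,0)}\simeq e^{-\mu_\infty p^2t}\ \ \text{(long times)}.\tag{2}
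$$
They also find a KPZ crossover length proportional to $1/D$, and infer that the infrared regime of the deterministic equation is EW. They ask for a rigorous treatment, and leave open whether the noise average represents the average over initial conditions.

Coquand [8] argues from the Schwinger–Dyson equation that the viscosity changes sign and that EW scaling is unstable. That argument concerns the forced equation, and assumes a scaling regime and an analytic vertex. The rigorous results we know of for large domains bound the size of solutions or their separation [9,10], and do not address correlation functions.

Here we average over initial conditions and make no truncation. We establish four results, each valid at $D=0$ and uniformly in $D$.

- Both forms in (2) hold as upper bounds, up to logarithms (Theorem 1).
- A two-time correlation can survive on the scale $t\sim\ell^z$ with $z>3/2$ only if the four-point susceptibility diverges at least as $\ell^{2z-3}$ (Theorem 2 and Corollary 1).
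- The EW process cannot be approached at any power-law rate, and its height tail is wrong for the KS equation (Corollary 2 and Theorem 3). For these initial conditions, this contradicts the zero-noise extrapolation of [6].
- A Gaussian EW regime must end before an explicit time (Corollary 3).

We do not prove convergence to the KPZ fixed point, and we do not treat flat initial conditions.

The mechanism is Kraichnan's random sweeping [11]. Fluctuations of a conserved charge inside a light cone were used to bound diffusion constants by Prosen and by Medenjak, Karrasch and Prosen [12]. Doyon [13] obtained superdiffusion exponents in equilibrium states under clustering assumptions. Related tools are the Galilean consistency relations of cosmology [14], the bound on four-point susceptibilities in glasses [15], and the tilting of initial data for the KPZ equation [16]. To apply these ideas to (1), which has no known invariant measure and no maximum principle, we need a bound on the slope. We follow the Hopf–Lax strategy of Li, Ke, Qiu and Zhang [10]. Their theorem covers noiseless data of finite energy, so we prove the version required here.

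Section II sets up the problem and derives a local form of Galilean invariance. Section III treats the two-point function, Sec. IV the dynamical exponent, and Sec. V the noiseless limit. The Appendices contain the analytic estimates.

## II. The setting

### A. Random initial conditions

We choose units and orientation such that $\nu=\lambda=-1$ and $\tau=1$. The slope $u=\partial_xh$ obeys
$$
\partial_tu+u\,\partial_xu=\mathcal Lu+\partial_x\xi,\qquad \mathcal L=-\partial_x^2-\partial_x^4,\tag{3}
$$
on the whole line, with
$$
u(\cdot,0)=u_0=\bar u+\sqrt\chi\;\varphi*\eta .\tag{4}
$$
Here $\eta$ is a unit white noise in space. The kernel $\varphi\ge0$ is smooth, even, supported in $[-1,1]$ and of integral one. The second term is thus the slope of a smoothed Brownian profile of roughness $\chi>0$.

The background $\bar u$ is any statistically homogeneous field of zero mean that is uniformly bounded together with three derivatives. It may be zero, or it may be drawn from any bounded steady state of the deterministic equation. The fields $\bar u$, $\eta$ and $\xi$ are independent.

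We take $\chi\le1$ and $0\le D\le1$; any other upper bounds would do. Constants, including those implied by $\lesssim$, never depend on $D$. The symbol $O(T^{-\infty})$ denotes a quantity smaller than every power of $1/T$ as $T\to\infty$, uniformly in $D$ and in the times, positions and momenta considered.

### B. Slope bound and light cone

The next two statements are proved in the Appendices.

**Proposition 1.** *Almost surely, (3)–(4) has a unique continuous solution that grows at most like a power of a logarithm. It satisfies*
$$
|u(x,t)|\le\mathcal K\,\ln^{25}(2+|x|+t),\qquad \mathbb P(\mathcal K>k)\lesssim e^{-ck^{2/3}} .\tag{5}
$$
*The same holds if a fixed function bounded in $C^3$ is added to $u_0$.*

**Lemma 1.** *Let $u$ and $u'$ solve (3) on $[-R,R]\times[0,t]$ with the same noise and initial data there. If both are bounded by $K\ge1$ on this set, then*
$$
|u-u'|(x,t)\lesssim K^2\exp\big(c_1K^{4/3}t+|x|-R\big).\tag{6}
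$$

By uniqueness, $u$ is statistically homogeneous. Its mean is conserved and equals zero. In what follows $T$ is large and
$$
0\le s<t\le T,\qquad \Delta=t-s,\qquad R=(1+t)\ln^{37}T .\tag{7}
$$

### C. Local Galilean identity

Let $J\subset[-T^3,T^3]$ be an interval of length $L$, and let $|r|\le1$. Using the same noise $\xi$, let $u^J$ be the solution with initial slope $u_0+r\,\varphi*1_J$, and $u^r$ the solution with initial slope $u_0+r$.

**Proposition 2.**

(i) *The law of $u^J$ is that of $u$ reweighted by*
$$
M_r=\exp\Big(\frac r{\sqrt\chi}\int_J\eta-\frac{r^2L}{2\chi}\Big),\qquad\text{with}\quad\langle M_r^2\rangle=e^{r^2L/\chi}.
$$

(ii) *The law of $u^r$ is that of $r+u(x-rt,t)$.*

(iii) *The maximum of $|u^J-u^r|$, over times up to $t$ and points of $J$ at distance at least $R$ from its ends, has all moments $O(T^{-\infty})$.*

*Proof.* Part (i) is the Cameron–Martin formula for the shift $\eta\to\eta+r1_J/\sqrt\chi$.

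For (ii), the boosted field solves (3) with data $u_0+r$ and noise $\xi(x-rt,t)$. This is again a white noise independent of $u_0$, and the solution is unique.

For (iii), the two initial slopes agree in $J$ at distance more than one from its ends. Outside an event of probability $O(T^{-\infty})$, both solutions have $\mathcal K\le\ln^2T$. Lemma 1 then applies around each point considered, with $K\lesssim\ln^{27}T$. Since $K^{4/3}t\lesssim R/\ln T$, the difference is $O(e^{-R/2})$. On the exceptional event we use (5) and the Cauchy–Schwarz inequality. ∎

Write $\mathcal C(y)=\langle u(y,t)u(0,s)\rangle$. For points $x,x'$ as in (iii), Proposition 2 gives
$$
\langle u(x,t)\,u(x',s)\,M_r\rangle=\mathcal C(x-x'-r\Delta)+r^2+O(T^{-\infty}).\tag{8}
$$
A reweighting of finite cost thus acts as a Galilean boost.

## III. Decay of the two-point function

In this section $\bar u=0$. Let $C(p;t,s)=\int e^{-ipy}\,\mathcal C(y)\,dy$. It is real and even, by the symmetry $u(x)\to-u(-x)$.

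**Theorem 1.** *For all $p$,*
$$
|C(p;t,s)|\le T^2\exp\Big[-\frac{\chi\,p^2\Delta^2}{72\,(1+t)\ln^{37}T}\Big]+O(T^{-\infty}).\tag{9}
$$

*Proof.* We first show that
$$
\mathcal C(y)=O\big((T+|y|)^{-\infty}\big)\quad\text{for }|y|\ge3R.\tag{10}
$$
Resample $(u_0,\xi)$ conditionally on their values within distance $|y|/3$ of $y$. By (5) and (6), $u(y,t)$ changes by $O((T+|y|)^{-\infty})$ in every moment. It is therefore equally close to its conditional expectation. The same holds for $u(0,s)$. The two conditional expectations are independent and have zero mean, which proves (10).

Now take $J=[-6R,6R]$. Set $\varepsilon=\sqrt{\chi/12R}$, $\sigma=\varepsilon\Delta$ and $r=a\varepsilon$. Then $M_r=e^{aX-a^2/2}$, where $X$ is a standard normal variable. For $|y|\le5R$ and $|a|\le1/\varepsilon$, Eq. (8) reads
$$
\mathcal C(y-a\sigma)+a^2\varepsilon^2=\big\langle u(y,t)u(0,s)\,e^{aX-a^2/2}\big\rangle+O(T^{-\infty}).
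$$
Multiply by $\pi^{-1/2}e^{-a^2+ipa\sigma}$ and integrate over $a$. The range $|a|>1/\varepsilon$ contributes $O(T^{-\infty})$ to both sides, because $\langle M_r^2\rangle^{1/2}=e^{a^2/2}$. The Gaussian integral on the right is
$$
\sqrt{2/3}\;e^{(X+ip\sigma)^2/6},
$$
whose mean square modulus is $\lesssim e^{-p^2\sigma^2/3}$. The term $a^2\varepsilon^2$ contributes $O(e^{-p^2\sigma^2/6})$. By (5) and the Cauchy–Schwarz inequality,
$$
\tilde{\mathcal C}(y)\equiv\int\frac{da}{\sqrt\pi}\,e^{-a^2+ipa\sigma}\,\mathcal C(y-a\sigma)
$$
satisfies $|\tilde{\mathcal C}(y)|\lesssim e^{-p^2\sigma^2/6}\ln^{50}T+O(T^{-\infty})$ for $|y|\le5R$.

For $|a|\le1/\varepsilon$ we have $|a\sigma|\le R$. Hence, by (10), the integral of $|\tilde{\mathcal C}|$ over $|y|>5R$ is $O(T^{-\infty})$. Finally, $\int e^{-ipy}\tilde{\mathcal C}(y)\,dy=C(p;t,s)$ exactly, and (9) follows. ∎

For lags $\Delta\lesssim1+s$, the exponent in (9) is proportional to $(p\Delta)^2$. For $\Delta\gg1+s$, it is proportional to $p^2\Delta$. These are the two forms in (2).

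In the linearized equation, $C(p;t,0)$ grows as $e^{(p^2-p^4)t}$ for $0<|p|<1$. By (9), the true function is $O(t^{-\infty})$ for all $|p|\ge t^{-1/2}\ln^{20}t$. This is a rigorous form of the statement that the effective viscosity is positive.

## IV. The dynamical exponent

### A. A fluctuation inequality

We return to a general background $\bar u$. Let $f$ and $g$ be smooth kernels supported in $[-\ell,\ell]$, with $\int g=0$ and with $C^2$ norms bounded by a power of $T$. Define
$$
Y(x)=(f*u)(x,s)\,(g*u)(x,t),\qquad Y_w=\frac1w\int_0^wY(x)\,dx,
$$
$$
m(a)=\big\langle(f*u)(0,s)\,(g*u)(a,t)\big\rangle .
$$
Thus $Y_w$ is a two-time correlation measured in one sample over a window of length $w$.

**Theorem 2.** *For $\ell,w\le T^2$,*
$$
\operatorname{Var}Y_w\ \ge\ \frac{\chi\,\Delta^2\,m'(0)^2}{w+2R+2\ell}-O(T^{-\infty}).\tag{11}
$$

*Proof.* Take $J=[-R-\ell,\,w+R+\ell]$ and integrate (8) against the kernels. The term $r^2$ drops out because $\int g=0$. Hence
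$$
\langle Y_w(M_r-1)\rangle=m(-r\Delta)-m(0)+O(T^{-\infty}).
$$
Since $\langle M_r\rangle=1$, the square of the left side is at most $(e^{r^2L/\chi}-1)\operatorname{Var}Y_w$. By (5), $m'$ and $m''$ are bounded by a fixed power of $T$. Set $r=T^{-n}$, divide by $r^2L/\chi$ and expand in $r$. This gives (11) with an error $O(T^{n_0-n})$, where $n_0$ is fixed and $n$ is arbitrary. ∎

### B. The bound $z\le3/2$

Fix $z>1$, a rescaled waiting time $S\ge0$, and a nonzero smooth $f$ supported in $[-1,1]$. Let $f_\ell(x)=\ell^{-1/2}f(x/\ell)$. The rescaled slope is $U(X,S)=(f_\ell*u)(\ell X,\ell^zS)$. We consider its two-point and four-point functions
$$
\mu_\ell=\langle\partial_XU(0,S)\,\partial_XU(0,S+1)\rangle,\qquad \Gamma_\ell(X)=\operatorname{Cov}\big(\mathcal Y(X),\mathcal Y(0)\big),
$$
where $\mathcal Y(X)=U(X,S)\,\partial_XU(X,S+1)$.

Apply Theorem 2 with kernels $f_\ell$ and $\ell f_\ell'$, with $T=t$ and $w=W\ell\le R$. Then $\Delta=\ell^z$ and $m'(0)=-\mu_\ell/\ell$, so
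$$
\frac1W\int_{-W}^{W}\Big(1-\frac{|X|}W\Big)\Gamma_\ell(X)\,dX\ \ge\ \frac{\chi\,\mu_\ell^2\,\ell^{2z-2}}{5R}-O(\ell^{-\infty}).\tag{12}
$$
Choosing $W=R/\ell$ eliminates $R$, and with it all logarithms.

**Corollary 1.** *For every $D\in[0,1]$,*
$$
\int|\Gamma_\ell(X)|\,dX\ \ge\ \tfrac15\,\chi\,\mu_\ell^2\,\ell^{\,2z-3}-O(\ell^{-\infty}).\tag{13}
$$
*In particular, if $\mu_\ell$ does not tend to zero and the susceptibility $\int|\Gamma_\ell|$ stays bounded, then $z\le3/2$.*

Inequality (13) itself requires no scaling hypothesis, and its threshold is exactly the KPZ exponent.

### C. Exclusion of EW scaling

Take $z=2$. Let $\mu_{\rm EW}$ and $\Gamma_{\rm EW}$ be the corresponding quantities for the EW equation with Brownian initial height, any $\nu_{\rm eff}>0$ and any $D_{\rm eff}\ge0$. The two-time spectrum of this process is positive, so $\mu_{\rm EW}>0$. By Wick's theorem, $\Gamma_{\rm EW}$ is integrable.

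**Corollary 2.** *There is $c>0$ such that, for all large $\ell$ and all $D\in[0,1]$,*
$$
|\mu_\ell-\mu_{\rm EW}|+\sup_{|X|\le\ln^{38}\ell}\big|\Gamma_\ell(X)-\Gamma_{\rm EW}(X)\big|\ \ge\ \frac{c}{\ln^{37}\ell}.\tag{14}
$$

*Proof.* We may assume $\mu_\ell\ge\mu_{\rm EW}/2$, since otherwise (14) is immediate. As $R\lesssim\ell^2\ln^{37}\ell$, the right side of (12) is at least $2c/\ln^{37}\ell$ for some $c>0$. Take $W=\ln^{38}\ell$. The same weighted average of $\Gamma_{\rm EW}$ is $O(\ln^{-38}\ell)$. Subtracting the two averages gives (14). ∎

An attractive EW fixed point with only irrelevant perturbations would produce corrections that vanish as a power of $\ell$. Corollary 2 rules this out. The waiting time $S$ is arbitrary, so the conclusion also holds after the scale $\ell$ has had many relaxation times to forget its initial state.

The failure of EW behavior can also be seen at a single point. Let $H(x,t)=\varphi*[h(\cdot,t)-h(\cdot,0)](x)$, and let $H_*$ be a median of $H(0,t)$. With $\lambda=-1$ the interface moves downward, so fast growth means $H<H_*$.

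**Theorem 3.** *Let $\bar u=0$. For large $t$ and $\sqrt t\le a\le t/4$,*
$$
\mathbb P\big(H(0,t)\le H_*-a\big)\ \ge\ \frac1{16}\exp\Big(-\frac{12\,a\ln^{37}t}{\chi}\Big).\tag{15}
$$

*Proof.* Take $T=t$, $J=[-R-1,R+1]$ and $r=2\sqrt{a/t}$. The boosted height is $h(x-rt,t)+rx-r^2t/2$. Under the boost, $H(0,t)$ therefore becomes
$$
H(-rt,t)+\big[\varphi*h(-rt,0)-\varphi*h(0,0)\big]-2a .
$$
The bracket is a centered Gaussian variable of variance at most $rt\le2a^{3/2}$. The whole expression is thus at most $H_*-3a/2$ with probability at least $1/2-o(1)$.

Moreover,
$$
H(0,t)=\int_0^t\big[-(\varphi'+\varphi''')*u-\tfrac12\varphi*u^2+\varphi*\xi\big](0,t')\,dt'
$$
depends only on $u$ and $\xi$ in $[-1,1]$. By Proposition 2, the event $\mathcal A$ in (15) satisfies $\langle1_{\mathcal A}M_r\rangle\ge1/4$ for large $t$. The Cauchy–Schwarz inequality gives $\mathbb P(\mathcal A)\ge e^{-r^2L/\chi}/16$, and $L\le3t\ln^{37}t$. ∎

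For the EW equation this probability is at most $\exp(-ca^2/\sqrt t)$, which is far smaller once $a\gg\sqrt t\,\ln^{37}t$. For $a\propto t$ the EW exponent is of order $t^{3/2}$. The exponent in (15) is of order $t$ up to logarithms, as in the KPZ class.

## V. The noiseless limit and the crossover time

Let $\bar u=0$, with $f$ even and $g$ odd. The argument for (10) shows that $\Sigma=\int\operatorname{Cov}(Y(x),Y(0))\,dx$ converges. Multiply (11) by $w=T^2$ and let $T\to\infty$ at fixed $s,t$. Restoring $\lambda$ and writing $\hat f\hat g=i\alpha$, we obtain an inequality with no error term:
$$
\Sigma\ \ge\ \lambda^2\chi\,\Delta^2\Big(\int\frac{dp}{2\pi}\,p\,\alpha(p)\,C(p;t,s)\Big)^2 .\tag{16}
$$
Let $S_t(p)$ be the equal-time spectrum of $u$. The part of $\Sigma$ given by Wick's theorem is
$$
\Sigma_{\rm W}=\int\frac{dp}{2\pi}\,\alpha^2\,\big(S_sS_t-C^2\big).
$$

**Corollary 3.** *Suppose that at times $s,t$ one has $\Sigma\le A\,\Sigma_{\rm W}$ for all such kernels. Then*
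$$
\lambda^2\chi\,\Delta^2\int\frac{dp}{2\pi}\,\frac{p^2\,C^2}{S_sS_t-C^2}\ \le\ A.\tag{17}
$$

*Proof.* The spectra are bounded, so the inequality between $A\Sigma_{\rm W}$ and the right side of (16) extends by density to all odd Schwartz functions $\alpha$. It bounds a linear functional of $\alpha$ in the $L^2$ norm with weight $S_sS_t-C^2$. Equation (17) is the resulting bound on the dual norm. ∎

Gaussian statistics correspond to $A=1$. A steady EW regime has $C^2/(S_sS_t)=e^{-2\nu_{\rm eff}p^2\Delta}$. For this form, the integral in (17) equals $\zeta(3/2)/[4\sqrt\pi\,(2\nu_{\rm eff}\Delta)^{3/2}]$. Gaussian EW statistics are therefore compatible with (17) only for
$$
\Delta\ \le\ t_\times=\frac{128\pi}{\zeta(3/2)^2}\,\frac{\nu_{\rm eff}^3}{\lambda^4\chi^2}\ \simeq\ 59\,\frac{\nu_{\rm eff}^3}{\lambda^4\chi^2}.\tag{18}
$$
If the initial roughness equals the steady EW value, $\chi=D_{\rm eff}/\nu_{\rm eff}$, this becomes $59\,\nu_{\rm eff}^5/(\lambda^4D_{\rm eff}^2)$. This has the form of the crossover estimate of [4], here obtained as a bound.

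The bare noise does not appear in (18). For fixed $\chi$ and bounded $\nu_{\rm eff}$, the length $\sqrt{\nu_{\rm eff}t_\times}\simeq7.7\,\nu_{\rm eff}^2/(\lambda^2\chi)$ stays finite as $D\to0$. A Gaussian EW range of order $1/D$ is then possible only if the roughness $\chi$ is itself of order $D$ or less.

An infinite system is not needed. Lemma 2 below also applies to periodic slopes. By Lemma 1, Corollary 2 with $\bar u=0$ therefore holds on a ring of length $\ell^2\ln^{38}\ell$ with periodic $\eta$. The departure from EW scaling thus occurs in a finite system with no noise and no round-off error.

## VI. Conclusion

We derived rigorous constraints on all three scaling regimes of the KS equation, uniformly down to zero noise, for initial heights with a Brownian component. The $z=1$ and $z=2$ forms found with the FRG are upper bounds on the correlation function, up to logarithms. Any scaling regime with bounded susceptibility has $z\le3/2$. EW scaling with power-law corrections fails, even when the data are an arbitrarily weak Brownian perturbation of a bounded deterministic steady state.

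We have not proved $z\ge3/2$, and (14) does not exclude a logarithmically slow approach to EW with a diverging susceptibility. The powers of the logarithms are not optimized. Our method also does not determine the roughness that chaos generates from a flat interface, so the law $L_{\rm KPZ}\propto1/D$ remains undecided for that initial condition.

## Appendix A: Deterministic slope bound

Let $Z$ solve $\partial_tZ=(\mathcal L-1)Z+\xi$ with $Z(\cdot,0)=0$. Then $G=h-Z$ satisfies
$$
G_t+\tfrac12G_x^2=\mathcal LG+F,\qquad F=Z-Z_xG_x-\tfrac12Z_x^2 .\tag{A1}
$$
In this Appendix $Z$ is any given function with $Z$ and $Z_x$ continuous, and the notation is local.

**Lemma 2.** *If $|Z|$, $|Z_x|$ and $\|u_0\|_{C^3}$ are at most $N$, with $N\ge1$, then (A1) has a solution on $[0,T]$ with $|G_x|\lesssim N\ln^{24}(2+T+N)$.*

A solution with bounded slope exists for a short time, by contraction in Duhamel's formula. It continues as long as the slope stays bounded. It therefore suffices to bound $M=\sup_{x,\,t\le T}|G_x|$, assuming $N\le M<\infty$.

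**Step 1: rescaling.** Set $G(t)=G(0)$ for $t<0$, and define $F$ there by the first equation in (A1). Then $|F|\le3NM$ at all times. The function $\phi(x,t)=M^{-2/3}G(M^{-1/3}x,M^{-4/3}t)$ has $|\phi_x|\le1$ and
$$
\phi_t+\tfrac12\phi_x^2=-\phi_{xxxx}+f,\qquad f=M^{-2}F-M^{-2/3}\phi_{xx}.
$$
The kernel of $\partial_x^ne^{-t\partial_x^4}$ has $L^1$ norm $\lesssim t^{-n/4}$, which is integrable at $t=0$ for $n\le3$. Duhamel's formula for $\phi_x$ over a unit time gives $|\phi_{xx}|\lesssim1$. Hence $|f|$ and the initial slope are both bounded by
$$
\delta={\rm const}\cdot(N/M+M^{-2/3}).
$$
Let $\Lambda=\ln(3+TM^{4/3})$ and $\ell=c_2\Lambda^8$, with $c_2$ large. We show that $\delta\le\ell^{-2}$ leads to a contradiction. This gives $M\lesssim N\Lambda^{24}$, which implies the lemma.

**Step 2: a weighted energy.** Fix $y$ and $t_1$, and set
$$
\sigma=t_1-t,\qquad k=\frac{x-y}\sigma,\qquad g=\phi+\frac{(x-y)^2}{2\sigma},\qquad v=g_x=\phi_x+k .
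$$
Then $g_t=-v^2/2+kv-v_{xxx}+f$. For $0<\theta\le1$, let
$$
I=\int e^{-\theta g}dx,\qquad[\psi]=I^{-1}\int\psi\,e^{-\theta g}dx,\qquad\mathcal E=[v^2].
$$
Integration by parts reads $[\psi_x]=\theta[v\psi]$. The manipulations below are justified because the weight has Gaussian decay and, by parabolic regularity, $\phi_t$ and $\phi_{xxxx}$ are uniformly locally square integrable. We work in the range $1/\theta\le\sigma\le3\ell$.

Let $\psi=\operatorname{sgn}(k)(|k|-1)_+^5$. Since $|v-k|\le1$, we have $v^6\le16v^4+32v\psi$ and
$$
[v\psi]=\frac{5}{\theta\sigma}\big[(|k|-1)_+^4\big]\le5[v^4].
$$
Together with Hölder's inequality, this yields
$$
[v^6]\le176[v^4],\qquad[v^4]\le176\,\mathcal E,\qquad\mathcal E\le176 .\tag{A2}
$$

From $\dot I/I=-\theta[g_t]$ and $\dot{\mathcal E}+\mathcal E\dot I/I=[(\theta v^2-2v_x)g_t]$, we find
$$
\frac{\dot I}I=\frac\theta2\mathcal E-\frac1\sigma+\theta^2[vv_{xx}]-\theta[f],\tag{A3}
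$$
$$
\begin{aligned}
\dot{\mathcal E}={}&-\frac\theta6[v^4]-\frac\theta2\mathcal E^2+\frac{2\mathcal E}\sigma-2[v_{xx}^2]+\big[(\theta v^2+\theta\mathcal E-2v_x)f\big]\\
&+4\theta[vv_xv_{xx}]-\theta^2[v^3v_{xx}]-\theta^2\mathcal E[vv_{xx}].
\end{aligned}\tag{A4}
$$
The favorable sign of the quartic term is the one behind the minimal entropy condition for the Burgers equation [17].

Put $a^2=[v_{xx}^2]$ and $b^2=\theta^4[v^6]$. The identity $[v^2v_x^2]=\theta^2[v^6]/15-[v^3v_{xx}]/3$ bounds the second line of (A4) by
$$
4a\sqrt{b^2/15+ab/3}+2ab\ \le\ 2a^2+{\rm const}\cdot b^2 .
$$
By (A2), the last term is at most $\theta[v^4]/6$ when $\theta\le\theta_0$, a small constant. The forcing term is $O(\delta)$. Using $\delta\le\ell^{-2}$ and $2\mathcal E/\sigma\le\theta\mathcal E^2/4+4/(\theta\sigma^2)$, we obtain
$$
\dot{\mathcal E}\le-\frac\theta4\mathcal E^2+\frac{\rm const}{\theta\sigma^2}.
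$$
Since $\sigma$ decreases, comparison with the Riccati equation started at $t_0$ gives
$$
\mathcal E(t)\lesssim\frac1\theta\Big(\frac1{t-t_0}+\frac1\sigma\Big).\tag{A5}
$$
Finally, $[vv_{xx}]=\theta^2[v^4]/3-[v_x^2]$. So (A2) and (A3) imply, for $\theta_0$ small,
$$
\dot I/I\le\theta\mathcal E+\delta.\tag{A6}
$$

**Step 3: comparison with the Hopf–Lax formula.** Let $Q_\ell\phi(y)=\min_x\{\phi(x)+(x-y)^2/2\ell\}$. We claim that
$$
\|\phi(t_0+\ell)-Q_\ell\phi(t_0)\|_\infty\le E\equiv{\rm const}\cdot\ell^{1/4}.\tag{A7}
$$

For the lower bound, take $\theta=\theta_0$ and $t_1=t_0+\ell+1/\theta_0$. By (A2), (A5) and (A6), $\ln I$ increases by at most $O(\ln\ell)$ between $t_0$ and $t_0+\ell$. Because $|\phi_x|\le1$,
$$
\ln I(t_0)\le-\theta_0\,Q_\ell\phi(y,t_0)+O(\ln\ell),\qquad\ln I(t_0+\ell)\ge-\theta_0\,\phi(y,t_0+\ell)-O(1).
$$
Hence $\phi(t_0+\ell)\ge Q_\ell\phi(t_0)-O(\ln\ell)$.

For the upper bound, let $\tilde\phi$ be $\phi$ smoothed with a positive kernel of width $\ell^{1/4}$. Then $|\tilde\phi-\phi|\lesssim\ell^{1/4}$, and Jensen's inequality gives $\tilde\phi_t+\tilde\phi_x^2/2\le O(\ell^{-3/4})$. Along a straight path of velocity $V$, therefore, $d\tilde\phi/dt\le V^2/2+O(\ell^{-3/4})$. Integrating and minimizing over $V$ proves (A7).

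**Step 4: the slope at large scales.** We use Lemma 5.3 of [10], which builds on an argument of Khanin, Khmelev and Sobolevskii. It states the following. If Lipschitz functions $F_0,\dots,F_n$ satisfy $\|F_{j+1}-Q_\ell F_j\|_\infty\le E$, and $F_0$ is differentiable with $|F_0'|\le\delta$, then
$$
|F_n(x)-F_n(y)|\le\Big(\delta+2(1+\lfloor\log_2n\rfloor)\sqrt{8E/\ell}\Big)|x-y|+2E .
$$

Choose $(y,t_*)$ with $|\phi_x(y,t_*)|\ge1/2$. Apply this lemma to steps of length $\ell$ that start at a negative time and end at $t_*$. At time $t_*$ we obtain
$$
|\phi(x)-\phi(y)|\le{\rm const}\cdot\Lambda\sqrt{E/\ell}\;|x-y|+2E .\tag{A8}
$$

**Step 5: contradiction.** Use Step 2 again, now with $\theta=1/E$, $\sigma_*=\ell/\Lambda^2$, $t_0=t_*-\sigma_*$ and $t_1=t_*+\sigma_*$. Its conditions hold when $c_2$ is large. By (A8),
$$
g(x)-g(y)\ge\frac{(x-y)^2}{4\sigma_*}-O(E)
$$
at time $t_*$, so $I\lesssim e^{-\theta g(y)}\sqrt{E\sigma_*}$.

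Since $\phi_{xx}$ is bounded, $|v|\ge1/4$ and $|g-g(y)|\le1$ on an interval of fixed length around $y$. Thus $\mathcal E(t_*)\gtrsim(E\sigma_*)^{-1/2}$. On the other hand, (A5) gives $\mathcal E(t_*)\lesssim E/\sigma_*$.

Together these imply $\sigma_*\lesssim E^3$, that is, $\ell\lesssim\Lambda^8$, with a constant independent of $c_2$. This is false for large $c_2$, and Lemma 2 is proved. ∎

## Appendix B: Light cone and the infinite line

*Proof of Lemma 1.* The difference $u-u'$ solves a noiseless linear equation with drift $b=(u+u')/2$. Let $\psi$ be a smooth cutoff supported in $(-R,R)$ and equal to one on $[-R+1,R-1]$. Then $q=\psi\,(u-u')$ vanishes initially and satisfies
$$
\partial_tq-\mathcal Lq=-\partial_x(bq)+\sum_{n=0}^3\partial_x^nk_n ,
$$
where $|k_n|\lesssim K^2$ and $k_n$ is supported in $R-1\le|x|\le R$.

Use the norm $\|q\|=\sup_xe^{-|x|}|q(x)|$. The standard bounds on the fourth-order heat kernel give $\|\partial_x^ne^{t\mathcal L}\|\lesssim t^{-n/4}e^{c_3t}$. For $\gamma\ge2c_3+1$, Duhamel's formula shows that $Q=\sup_{t'\le t}e^{-\gamma t'}\|q(t')\|$ obeys
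$$
Q\lesssim K\gamma^{-3/4}Q+K^2e^{-R}.
$$
Taking $\gamma=c_1K^{4/3}$ with $c_1$ large absorbs the first term and proves (6). ∎

*Proof of Proposition 1.* Multiply $u_0$ and $Z$ by a smooth cutoff equal to one on $[-2^j,2^j]$ and supported in twice this interval. The Gaussian fields $Z$, $Z_x$ and $\partial_x^n\varphi*\eta$ have bounded variances and are uniformly Hölder continuous in mean square, uniformly in $D\le1$. By Gaussian concentration and a union bound, the truncated data satisfy the hypothesis of Lemma 2 for $t\le2^j$ with $N=\mathcal Nj$. Here $\mathcal N\ge1$ is one random variable with Gaussian tails, common to all $j\ge1$.

By Lemma 2, the corresponding slopes $u^{(j)}=G_x+Z_x$ satisfy $|u^{(j)}|\lesssim\mathcal N^2j^{25}$. They solve (3) for $|x|<2^j$. By Lemma 1,
$$
|u^{(j+1)}-u^{(j)}|\le e^{-2^{j-1}}\quad\text{for }|x|,t\le T,
$$
as soon as $2^j\ge{\rm const}\cdot\mathcal N^3T^2$.

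The sequence therefore converges locally uniformly to a solution. Comparing with the first admissible $j$ bounds this solution on the box by ${\rm const}\cdot\mathcal N^3\ln^{25}T$. This is (5), with $\mathcal K\propto\mathcal N^3$. Adding a fixed $C^3$ function to $u_0$ changes $\mathcal N$ by at most a constant. Uniqueness follows from Lemma 1 with $R\to\infty$. ∎
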